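\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\HL}{\mathrm{H}_{\mathfrak{m}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\IM}{Im}
\newcommand{\grHom}{{}^*\!\Hom}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
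\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Injective coefficients and generic freeness]
{Injective coefficients and generic freeness of graded local cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chardin, Cid-Ruiz and Simis on freeness,
base change and duality for graded local cohomology over a Noetherian ring $A$.
The local cohomology of $M\otimes_A N$ is studied as a functor of $N$. Duality is
checked for injective $N$, and an induction on the cohomological degree extends it
to every $N$. No spectral sequence, bound on regularity or projective dimension, or
local flatness criterion is needed. Their results on bigraded fibers and on the
specialization of a module are recovered as applications.
\end{abstract}

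\maketitle

\section{Introduction}

A graded module over $A[x_1,\ldots,x_r]$ is a family of graded modules parametrized
by $\Spec(A)$, and to specialize it is to pass to one member of the family. The
dimension, depth and regularity of that member can be read off from its local
cohomology. To see that they survive a general specialization, it is therefore
enough to know that the local cohomology of the family is generically projective
over $A$ and commutes with base change. Chardin, Cid-Ruiz and Simis \cite{CCS}
proved this, and described an explicit set of primes at which it holds. The purpose
of this note is to give a simpler proof of their theorem.

\medskip

Let $A$ be a Noetherian ring and let $R=A[x_1,\ldots,x_r]$ be positively graded by
an abelian group $G$, in the sense of Setup~\ref{setup}. Put $\mm=(x_1,\ldots,x_r)$
and $\delta=\sum_k\deg(x_k)$. For a graded $R$-module $X$ and an $A$-module $N$,
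write
\[
\grHom_A(X,N)=\bigoplus_{\nu\in G}\Hom_A([X]_{-\nu},N),
\qquad X^{*_A}=\grHom_A(X,A).
\]
Let $T_X$ be the set of primes $\pp\in\Spec(A)$ such that some $[X]_\nu\otimes_AA_\pp$
is not free over $A_\pp$. For a localization $A'$ of $A$, put $R'=R\otimes_AA'$ and
$X'=X\otimes_AA'$.

\begin{headthm}[Theorem~\ref{thm_main}]\label{thmA}
Let $M$ be a finitely generated graded $R$-module.
\begin{enumerate}[\rm (I)]
\item Let $A'=A_\pp$, where $\pp\notin T_M\cup\bigcup_{j=0}^rT_{\Ext^j_R(M,R)}$.
Then, for $0\le i\le r$ and every $A'$-module $N$:
\begin{enumerate}[\rm (a)]
\item each $[\HL^i(M')]_\nu$ is a finitely generated free $A'$-module;
\item the natural map $\HL^i(M')\otimes_{A'}N\to\HL^i(M'\otimes_{A'}N)$ is an
isomorphism;
\item $\HL^i(M'\otimes_{A'}N)\simeq
\big(\Ext^{r-i}_{R'}(M',R'(-\delta))\big)^{*_{A'}}\otimes_{A'}N$.
\end{enumerate}
\item If $A$ is reduced, there is an element $a\in A$ outside all minimal primes
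such that {\rm (a)}, {\rm (b)} and {\rm (c)} hold for $A'=A_a$, with
``projective'' in place of ``free''.
\item If $A$ is a domain, then $a\ne0$ can be chosen so that {\rm (a)} holds as
stated.
\end{enumerate}
\end{headthm}

This contains all four parts of \cite[Theorem 3.6]{CCS}. Parts (III) and (IV) there
are (II) and (III) above. Parts (I) and (II) there both follow from (I) above,
since they reach the same conclusions under an extra hypothesis. In the first, $\pp$
must also avoid $T_{\Ext^j_R(M,R)}$ for all $j>r$. In the second, it must also
avoid $T_{D_M^{r+1}}$, where $D_M^{r+1}$ is a cokernel in the dual of a free
resolution of $M$.

\medskip

Generic statements of this kind go back to Hochster and Roberts
\cite[Section 3]{HR}. Smith \cite{Smith} proved one over a domain by inverting
elements of $A$ until a dualized free resolution splits over $A$, and Hochster and
Yao \cite{HY} have extended her result. These generic statements do not cover (I),
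where the prime is given in advance. The proof in \cite{CCS} uses three spectral
sequence arguments, a uniform bound on the regularity of the homology of the fibers
of a complex, and a graded form of the Hochster--Roberts freeness lemma.

The closest later work is that of Cid-Ruiz \cite[Lemma 2.10, Proposition 2.11]{C},
who showed for $\ZZ$-gradings that the two extra hypotheses above are automatic. He
combines Hilbert's syzygy theorem on the closed fiber, the exchange property for
$\Ext$ \cite{AK} and the local flatness criterion, and then obtains duality from
spectral sequences. The recent version in \cite[Proposition 3.1]{BCS} is deduced
from that work. So what is new in Theorem~\ref{thmA} is the proof.

\medskip

The proofs in \cite{CCS} and \cite{C} establish duality for $N=A$ first and treat
base change separately. For $N=A$ one has to commute homology with $\Hom_A(-,A)$,
which is not exact, and this is the source of the difficulty. We start from
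injective $N$, where the difficulty is absent, and obtain duality and base change
together.

\begin{headthm}[Theorem~\ref{thm_duality}]\label{thmB}
Let $M$ be a finitely generated graded $R$-module that is flat over $A$, and let
$0\le i\le r$. If $\Ext^j_R(M,R)$ is flat over $A$ for $r-i<j\le r$, then
\[
\HL^i(M\otimes_AN)\simeq\grHom_A\big(\Ext^{r-i}_R(M,R(-\delta)),N\big),
\]
naturally in the $A$-module $N$.
\end{headthm}

The formula in degree $i-1$ shows that $\HL^{i-1}(M\otimes_A-)$ is exact. Hence
$\HL^i(M\otimes_A-)$ is left exact, and so it is determined by its values on
injective modules. This gives the formula in degree $i$. The induction starts from
$\HL^{-1}=0$, which is why we never need to bound or truncate a resolution.

The tools are classical. Studying cohomology through its exactness in a coefficient
module is Grothendieck's method for base change (\cite[\S7]{EGA},
\cite[III.12]{Har}). Duality with a variable coefficient module appears, for proper
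morphisms, in Kleiman's work \cite{Kleiman}. For injective $N$ the argument is the
usual proof of local duality.

\medskip

Section~\ref{sec_duality} proves Theorem~\ref{thmB}. Section~\ref{sec_generic} adds
a short generic freeness lemma and deduces Theorem~\ref{thmA}. Apart from the
\v{C}ech description of local cohomology, these two sections use only basic
commutative and homological algebra. Sections~\ref{sec_bigraded}
and~\ref{sec_special} are not needed for the main theorem. They recover the other
two results stated in the introduction of \cite{CCS}.

\section{Local duality with coefficients}\label{sec_duality}

The aim of this section is to compute $\HL^i(M\otimes_AN)$ as a functor of $N$.

\begin{setup}\label{setup}
Let $A$ be a Noetherian ring and $G$ an abelian group. Let $R=A[x_1,\ldots,x_r]$ be
$G$-graded, with $A$ in degree zero and the variables homogeneous. Assume that some
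homomorphism $\psi:G\to\ZZ$ satisfies $\psi(\deg(x_k))>0$ for all $k$. Put
$\mm=(x_1,\ldots,x_r)$, $\delta=\sum_k\deg(x_k)$ and $\omega=R(-\delta)$.
\end{setup}

There are only finitely many monomials in each degree. Hence the components of a
finitely generated graded $R$-module $X$ are finitely generated $A$-modules, and
$X$ is flat over $A$ exactly when they are all projective.

\begin{notation}
Unadorned tensor products are over $A$. We write $F^\vee=\Hom_R(F,\omega)$. The
module $\grHom_A(X,N)$ is a graded $R$-module by the rule
$(g\varphi)(x)=\varphi(gx)$.
\end{notation}

\begin{remark}\label{rem_cech}
Local cohomology is computed by the \v{C}ech complex on $x_1,\ldots,x_r$. So
$\HL^i=0$ for $i<0$ and for $i>r$, and $\HL^r$ is right exact. The \v{C}ech complex
of $R\otimes N$ is the tensor product of $N$ with the $r$ complexes
$A[x_k]\to A[x_k^{\pm1}]$, each of which is a split injection of $A$-modules.
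Therefore
\begin{equation}\label{eq_cech}
\HL^i(R\otimes N)=0\quad\text{for }i\ne r,\qquad
\HL^r(R\otimes N)=\bigoplus_{\alpha\in\NN^r}N\cdot x^{-\alpha-\mathbf{1}},
\end{equation}
where $\mathbf{1}=(1,\ldots,1)$.
\end{remark}

The following computation is well known (compare \cite[Lemmas 3.3 and 3.4]{CCS}).
We prove it by dimension shifting.

\begin{lemma}\label{lem_shift}
Let $M$ be a finitely generated graded $R$-module that is flat over $A$, and let
$F_\bullet$ be a resolution of $M$ by graded free $R$-modules of finite rank. For
$0\le j\le r$ there is an isomorphism of graded $R$-modules
\[
\HL^{r-j}(M\otimes N)\simeq\HH_j\big(\grHom_A(F_\bullet^\vee,N)\big),
\]
natural in the $A$-module $N$.
\end{lemma}

\begin{proof}
Let $\rho:\HL^r(\omega\otimes N)\to N$ take the coefficient of $x^{-\mathbf{1}}$, a
monomial which has degree zero after the shift by $\delta$. For a graded free module
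$F$ of finite rank, define
\[
\HL^r(F\otimes N)\longrightarrow\grHom_A(F^\vee,N),\qquad
z\longmapsto\big(f\mapsto\rho(f_*z)\big),
\]
where $f_*=\HL^r(f\otimes N)$. This map is graded, $R$-linear, and natural in $F$
and $N$. For $F=R$ it sends $nx^{-\alpha-\mathbf{1}}$ to the functional with value
$n$ on $x^\alpha$ and value $0$ on the other monomials. So it is bijective for
$F=R$ by \eqref{eq_cech}, and hence for every $F$. Setting
$L_\bullet=F_\bullet\otimes N$, we get an isomorphism of complexes
$\HL^r(L_\bullet)\simeq\grHom_A(F_\bullet^\vee,N)$.

Since $M$ is flat over $A$, the complex $L_\bullet$ resolves $M\otimes N$. Thus the
modules $C_j=\Coker(L_{j+1}\to L_j)$ fit into exact sequences
$0\to C_{j+1}\to L_j\to C_j\to0$, and $C_0=M\otimes N$. Right exactness gives
\[
\HL^r(C_j)=\Coker\big(\HL^r(L_{j+1})\to\HL^r(L_j)\big),
\]
which settles the case $j=0$. For $j\ge1$ it gives the equality in
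\[
\HH_j\big(\HL^r(L_\bullet)\big)=\Ker\big(\HL^r(C_j)\to\HL^r(L_{j-1})\big)
\simeq\HL^{r-1}(C_{j-1})\simeq\cdots\simeq\HL^{r-j}(C_0).
\]
The isomorphisms come from the connecting maps, because each $L_k$ has no local
cohomology below degree $r$. They are natural in $N$.
\end{proof}

\begin{theorem}\label{thm_duality}
Under Setup~\ref{setup}, let $M$ be a finitely generated graded $R$-module that is
flat over $A$, and put $E^j=\Ext^j_R(M,\omega)$. Let $0\le i\le r$, and assume that
$E^j$ is flat over $A$ for $r-i<j\le r$. Then there is an isomorphism of graded
$R$-modules
\[
\HL^i(M\otimes N)\simeq\grHom_A(E^{r-i},N),
\]
natural in the $A$-module $N$.
\end{theorem}

\begin{proof}
Write $\Phi^i(N)=\HL^i(M\otimes N)$. By Lemma~\ref{lem_shift}, an element of
$\Phi^i(N)$ is represented by a map $F_{r-i}^\vee\to N$ that kills the coboundaries
of $F_\bullet^\vee$, and it is taken modulo the maps that factor through the
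differential $F_{r-i}^\vee\to F_{r-i+1}^\vee$. Restriction to the cocycles
therefore defines a natural map
\[
\theta_N:\Phi^i(N)\longrightarrow\grHom_A(E^{r-i},N).
\]
If $N$ is injective, then $\grHom_A(-,N)$ is exact, so $\theta_N$ is bijective. We
show by induction on $i$ that $\theta_N$ is bijective for every $N$.

The functor $\Phi^{i-1}$ is exact. Indeed, for $i=0$ it is zero. For $i>0$ it is
isomorphic to $\grHom_A(E^{r-i+1},-)$ by induction, and the components of
$E^{r-i+1}$ are projective by hypothesis. As $M$ is flat, an exact sequence
$0\to N_1\to N_2\to N_3\to0$ gives an exact sequence
\[
\Phi^{i-1}(N_2)\to\Phi^{i-1}(N_3)\to\Phi^i(N_1)\to\Phi^i(N_2)\to\Phi^i(N_3).
\]
The first arrow is surjective, so $\Phi^i$ is left exact.

Now choose an exact sequence $0\to N\to Q_0\to Q_1$ with $Q_0$ and $Q_1$ injective.
The commutative diagram
\[
\begin{CD}
0@>>>\Phi^i(N)@>>>\Phi^i(Q_0)@>>>\Phi^i(Q_1)\\
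@. @VV{\theta_N}V @VV{\simeq}V @VV{\simeq}V\\
0@>>>\grHom_A(E^{r-i},N)@>>>\grHom_A(E^{r-i},Q_0)@>>>\grHom_A(E^{r-i},Q_1)
\end{CD}
\]
has exact rows. Hence $\theta_N$ is bijective.
\end{proof}

\section{Generic freeness and base change}\label{sec_generic}

To deduce the generic statements we must make finitely many finitely generated
modules flat over $A$. The next lemma does this. For a domain, the argument by
leading coefficients is due to Vasconcelos \cite{V}; see also \cite[Section 2]{CS},
and \cite[Section 2.2]{HY} for a related filtration. The last paragraph of the proof
adapts it to reduced rings.

\begin{lemma}\label{lem_generic}
Under Setup~\ref{setup}, assume that $A$ is reduced, and let $X$ be a finitely
generated graded $R$-module. There is an element $a\in A$ outside all minimal primes
such that every $[X_a]_\nu$ is projective over $A_a$, and is free if $A$ is a domain.
\end{lemma}

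\begin{proof}
The module $X$ has a finite graded filtration with cyclic quotients. Projectivity
and freeness pass to extensions and to localizations, so we may assume that $X=R/J$
with $J$ homogeneous.

Order the monomials lexicographically. For a monomial $u$, let $R_{<u}$ be the
$A$-span of the smaller monomials of the same degree, and put
\[
I(u)=\{c\in A\mid cu\in J+R_{<u}\}.
\]
Adjoining the monomials of degree $\nu$ in increasing order gives a finite
filtration of $[X]_\nu$ with quotients $A/I(u)$. Since $I(u)\subseteq I(uv)$ for
every monomial $v$, the sum $\bigoplus_uI(u)\,u$ is an ideal of $R$. It is generated
by finitely many terms $c_1w_1,\ldots,c_tw_t$, and then
$I(u)=(c_k\mid w_k\text{ divides }u)$. So only finitely many ideals occur among the
$I(u)$, and it suffices to prove the assertion for $A/I$, where $I$ is a single
ideal of $A$.

If $\qq$ is a minimal prime, then $A_\qq$ is a field, so $I_\qq$ is $A_\qq$ or $0$.
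Accordingly, $I\not\subseteq\qq$ or $(0:I)\not\subseteq\qq$. By prime avoidance,
some $a\in I+(0:I)$ lies outside all minimal primes. The ideals $I_a$ and $(0:I)_a$
are comaximal and their product is zero. Hence $A_a=I_a\oplus(0:I)_a$, and $(A/I)_a$
is projective. If $A$ is a domain, one of the two summands vanishes, so $(A/I)_a$ is
$A_a$ or $0$.
\end{proof}

Recall that $R'=R\otimes A'$ and $M'=M\otimes A'$ for a localization $A'$ of $A$.

\begin{theorem}\label{thm_main}
Under Setup~\ref{setup}, let $M$ be a finitely generated graded $R$-module.
\begin{enumerate}[\rm (I)]
\item Let $A'=A_\pp$, where $\pp\notin T_M\cup\bigcup_{j=0}^rT_{\Ext^j_R(M,R)}$.
Then, for $0\le i\le r$ and every $A'$-module $N$:
\begin{enumerate}[\rm (a)]
\item $[\HL^i(M')]_\nu$ is a finitely generated free $A'$-module for all $\nu\in G$;
\item the natural map $\HL^i(M')\otimes_{A'}N\to\HL^i(M'\otimes_{A'}N)$ is an
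isomorphism;
\item $\HL^i(M'\otimes_{A'}N)\simeq
\big(\Ext^{r-i}_{R'}(M',R'(-\delta))\big)^{*_{A'}}\otimes_{A'}N$.
\end{enumerate}
\item If $A$ is reduced, there is an element $a\in A$ outside all minimal primes
such that {\rm (a)}, {\rm (b)} and {\rm (c)} hold for $A'=A_a$, with
``projective'' in place of ``free''.
\item If $A$ is a domain, then $a\ne0$ can be chosen so that {\rm (a)} holds as
stated.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the modules $M,E^0,\ldots,E^r$, where $E^j=\Ext^j_R(M,\omega)$ is a shift
of $\Ext^j_R(M,R)$. In (I), their components become free over $A'$ by hypothesis.
In (II) and (III), let $a$ be the product of the elements that
Lemma~\ref{lem_generic} provides for these modules. Their components then become
projective over $A'$ in (II), and free in (III). Since $\Ext$ of finitely generated
modules commutes with localization, in all three cases we may replace $A$ by $A'$.

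Theorem~\ref{thm_duality} now gives $\HL^i(M\otimes N)\simeq\grHom_A(E^{r-i},N)$ for
$0\le i\le r$. Taking $N=A$, we find that $[\HL^i(M)]_\nu$ is the $A$-dual of
$[E^{r-i}]_{-\nu}$, which proves (a).

The map in (b) sends $z\otimes n$ to the image of $z$ under the map induced by
$A\to N$, $1\mapsto n$. By naturality, it is identified with the canonical map
\[
\grHom_A(E^{r-i},A)\otimes N\longrightarrow\grHom_A(E^{r-i},N).
\]
This map is bijective, because the components of $E^{r-i}$ are finitely generated
and projective. Both (b) and (c) follow.
\end{proof}

\begin{example}
Let $A=k[t]$ with $k$ a field, $R=A[x]$ with $\deg(x)=1$, and $M=(t,x)\subset R$.
Then $M$ is flat over $A$, but $E^1\simeq R/(t,x)$ is not. For $i=0$,
Theorem~\ref{thm_duality} imposes no condition on the $E^j$, and it gives
$\HL^0(M\otimes N)\simeq(0:_Nt)$. This vanishes for $N=A$ and not for $N=A/(t)$.
Thus (b) fails at the prime $(t)$, and Theorem~\ref{thm_duality} measures the
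failure.
\end{example}

\section{General fibers of a bigraded module}\label{sec_bigraded}

We now recover \cite[Theorem 4.5]{CCS}. Write $k(\pp)$ for the residue field of $A$
at $\pp$.

\begin{setup}\label{setup_bigraded}
Let $A$ be a reduced Noetherian ring. Let
$\mathfrak{R}=A[x_1,\ldots,x_r,y_1,\ldots,y_s]$ be $\ZZ^2$-graded, with
$\deg(x_k)=(\delta_k,0)$ and $\deg(y_l)=(-\gamma_l,1)$, where $\delta_k>0$ and
$\gamma_l\ge0$. Put $\mm=(x_1,\ldots,x_r)$, and let $S=A[y_l\mid\gamma_l=0]$ have
its standard grading. A bigraded $\mathfrak{R}$-module $X$ gives graded $S$-modules
$[X]_{(j,*)}=\bigoplus_\nu[X]_{(j,\nu)}$.
\end{setup}

Here we use the standard descending counterpart of the induction in
Theorem~\ref{thm_duality} (compare \cite[III.12]{Har}).

\begin{lemma}\label{lem_descend}
Let $(\Phi^i)_{i\in\ZZ}$ be $A$-linear functors on $A$-modules that commute with
direct sums, take short exact sequences to long exact sequences, and vanish for
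$i>r$. If every $\Phi^i(A)$ is flat, then the natural map
$\Phi^i(A)\otimes N\to\Phi^i(N)$ is bijective for all $i$ and $N$.
\end{lemma}

\begin{proof}
Use descending induction on $i$. If the claim holds for $i+1$, then $\Phi^{i+1}$ is
exact, so $\Phi^i$ is right exact. The map is bijective for free $N$, and a free
presentation gives the general case.
\end{proof}

\begin{theorem}\label{thm_bigraded}
Under Setup~\ref{setup_bigraded}, let $\MM$ be a finitely generated bigraded
$\mathfrak{R}$-module and let $j\in\ZZ$. There is a dense open subset of $\Spec(A)$
on which all the functions
\[
\pp\longmapsto\dim_{k(\pp)}\big[\HL^i(\MM\otimes k(\pp))\big]_{(j,\nu)}
\qquad(i\ge0,\ \nu\in\ZZ)
\]
are locally constant.
\end{theorem}

\begin{proof}
We claim that $[\HL^i(\MM)]_{(j,*)}$ is finitely generated over $S$ for all $\MM$,
$i$ and $j$. For $\MM=\mathfrak{R}$ this follows from \eqref{eq_cech} with
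$N=A[y_1,\ldots,y_s]$: only finitely many monomials $x^{-\alpha-\mathbf{1}}y^\beta$
have first degree $j$ and involve no variable of $S$. In general, choose an exact
sequence $0\to\Omega\to F\to\MM\to0$ with $F$ bigraded free of finite rank. The
exact sequence $\HL^i(F)\to\HL^i(\MM)\to\HL^{i+1}(\Omega)$ proves the claim by
descending induction on $i$.

The ring $\mathfrak{R}$ satisfies the positivity condition of Setup~\ref{setup},
with $\psi(u,v)=u+cv$ for $c\gg0$. Apply Lemma~\ref{lem_generic} to $\MM$ over
$\mathfrak{R}$, and to $[\HL^i(\MM)]_{(j,*)}$ over $S$ for $0\le i\le r$. After
inverting one element outside the minimal primes, we may assume that all these
modules are flat over $A$. Lemma~\ref{lem_descend}, applied to
$\Phi^i(N)=[\HL^i(\MM\otimes N)]_{(j,\nu)}$, shows that the function in the
statement is the rank of the finitely generated projective module $\Phi^i(A)$. It is
therefore locally constant.
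\end{proof}

\begin{remark}
Lemma~\ref{lem_descend} also gives the converse to Theorem~\ref{thm_main}(I) found
in \cite[Proposition 2.11]{C}. Under Setup~\ref{setup}, suppose that $M$ and all the
$\HL^i(M)$ are flat over $A$. Then each functor $\HL^i(M\otimes-)$ is exact by the
lemma. The last step in the proof of Theorem~\ref{thm_duality} identifies it with
$\grHom_A(E^{r-i},-)$, so the components of $E^0,\ldots,E^r$ are projective.
\end{remark}

\section{Specialization of a graded module}\label{sec_special}

We end with the application that motivated \cite{CCS}.

\begin{setup}\label{setup_special}
Let $A$ be a reduced Noetherian ring, and let $B$ be a finitely generated
$\NN$-graded $A$-algebra with $[B]_0$ finite over $A$. Let $\iota:M\to F$ be a
graded map of finitely generated graded $B$-modules. For $\pp\in\Spec(A)$, put
$\mathbb{S}_\pp(M)=\IM(\iota\otimes k(\pp))$.
\end{setup}

The specialization of \cite{CCS} is the case where $M$ has a rank, $F$ is free, and
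$\iota$ induces an embedding of $M$ modulo its torsion. In that case the following
statement is \cite[Corollary 5.6]{CCS}.

\begin{corollary}
Under Setup~\ref{setup_special}, there is a dense open subset of $\Spec(A)$ on which
all the functions
\[
\pp\longmapsto\dim_{k(\pp)}\big[\HH^i_{B_+}(\mathbb{S}_\pp(M))\big]_\nu
\qquad(i\ge0,\ \nu\in\ZZ)
\]
are locally constant.
\end{corollary}

\begin{proof}
Send $x_1,\ldots,x_r$ to homogeneous generators of the ideal $B_+$. Then $B$ is
finite over $R=A[x_1,\ldots,x_r]$, and $\HH^i_{B_+}=\HL^i$ on $B$-modules. Replacing
$M$ by $\iota(M)$ does not change $\mathbb{S}_\pp(M)$, so assume that $M\subseteq F$.

Invert the elements given by Lemma~\ref{lem_generic} for $F/M$ and by
Theorem~\ref{thm_main}(II) for $M$. Since $F/M$ is now flat over $A$, we have
$\mathbb{S}_\pp(M)\simeq M\otimes k(\pp)$. By (a) and (b), the function in the
statement is the rank of the finitely generated projective module $[\HL^i(M)]_\nu$,
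and so it is locally constant.
\end{proof}

\end{document}
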